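\documentclass[pra,aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\dr}{^{\mathrm{dr}}}
\newcommand{\Dr}{^{\mathrm{Dr}}}

\begin{document}

\title{Thermalization in a degenerate quasi-1D Bose gas at arbitrary interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the time that a degenerate Bose gas in a tight waveguide needs to reach complete thermal equilibrium, for every value of the Lieb-Liniger parameter $\gamma$. Integrability is broken by the three-body interaction that arises from virtual radial excitations. The slowest step of the relaxation is the passage of a hole through the bottom of the Fermi sea of rapidities, driven by backscattering of thermal phonons. We obtain the backscattering amplitude in closed form for a hole of any momentum, to first order in the three-body coupling and exactly in $\gamma$, and we prove that it vanishes at no coupling. The thermalization rate is proportional to $C(\gamma)\,T^{3/2}e^{-\Delta/k_BT}$, where $\Delta$ is the maximum hole energy and $C(\gamma)$ is an explicit function of Lieb-Liniger ground-state and hole parameters. For $\gamma\gg1$ we recover the $\gamma^{-12}$ suppression predicted by Mazets and Schmiedmayer, now with its coefficient and first correction. The proportionality to the squared three-body correlation function holds only in this limit, and only for the prefactor.
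\end{abstract}

\maketitle

\section{Introduction}

Bosonic atoms of mass $m$ in a waveguide with radial frequency $\omega_r$ form a one-dimensional (1D) gas when the chemical potential $\mu$ and the thermal energy $k_BT$ are well below $\hbar\omega_r$. To a first approximation this gas realizes the integrable Lieb-Liniger model \cite{LL} and does not thermalize \cite{cradle}. Virtual excitation of the radial modes adds a three-body interaction \cite{Mur,MSS,MS}. In units $\hbar=2m=k_B=1$ the effective Hamiltonian is
\begin{equation}
\hat{\cal H}=\int dz\left(\partial_z\hat\psi^\dag\partial_z\hat\psi+c\,\hat\psi^{\dag2}\hat\psi^2+u\,\hat\psi^{\dag3}\hat\psi^3\right),\qquad
c=\frac{2\alpha_s}{l_r^2},\quad u=-\xi\frac{\alpha_s^2}{l_r^2}.
\label{H}
\end{equation}
Here $\alpha_s$ is the $s$-wave scattering length, $l_r=\sqrt{\hbar/m\omega_r}$, and $\xi=4\ln(4/3)$. The last term is a small perturbation if $\alpha_s\ll l_r$ and $n\alpha_s\ll1$, where $n$ is the linear density. These conditions leave the Lieb-Liniger parameter $\gamma=c/n$ arbitrary.

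Mazets and Schmiedmayer \cite{MS} found that a non-degenerate, weakly interacting gas thermalizes at a rate of order $\zeta^2\omega_r$, with $\zeta=n\alpha_s^2/l_r$. From the three-atom problem they inferred a suppression by $\gamma^{-12}$ for $\gamma\gg1$. For the general case they proposed a rate proportional to $\varrho\,g_3^2$, where $g_3=\langle\hat\psi^{\dag3}\hat\psi^3\rangle/n^3$ and $\varrho$ is a phase-space factor expected to vary less strongly. They left the calculation for a degenerate gas open.

Later work settled several limits. The decay rate of a very fast atom is known for all $\gamma$ \cite{TPG}. For $\gamma\ll1$ there are results on the decay of Bogoliubov and fermionic quasiparticles \cite{RM,ABG}, on the thermal conductivity \cite{TN}, and on the friction of dark solitons \cite{Mur,GK,SGK}. Matveev and Andreev \cite{MA1,MA2} showed that a generic 1D quantum liquid relaxes in two steps at low temperature. The phonons first equilibrate among themselves, at a rate that is a power of $T$. They may then still drift relative to the liquid, and this drift decays only after a much longer time $\tau$, through backscattering of holes. The time $\tau$ is the time of complete thermalization. Their theory holds at any coupling, but its input is the hole spectrum of the \emph{non-integrable} liquid. With the Lieb-Liniger spectrum it gives zero \cite{MA1,CG}. To our knowledge the backscattering amplitude for Eq.~(\ref{H}) has been evaluated only at weak coupling \cite{GK,SGK,ABG}.

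In this paper we evaluate it for all $\gamma$ and all hole momenta. We start from the exact treatment of the two-body interaction and prove an inequality for its integral equation. We then identify the amplitude with the obstruction to defining a conserved rapidity for the hole, and calculate this obstruction to first order in $u$. The result, Eq.~(\ref{main}), gives the friction on a hole and the thermalization rate, Eqs.~(\ref{tau}) and (\ref{C}). We finally compare this rate with $g_3^2$.

We consider a homogeneous gas on a long ring. Two published results are used as input: the kinetic theory of Refs.~\cite{MA1,MA2}, and the exact value of $\langle\hat\psi^{\dag3}\hat\psi^3\rangle$ in Bethe states \cite{KCI,Poz}. Both are stated where they are needed.

\section{Two-body collisions}

\subsection{Bethe states and holes}

For $u=0$ the eigenstates on a ring of length $L$ are labeled by quantum numbers $p_j=2\pi I_j/L$. These determine the rapidities $\lambda_j$ through \cite{LL,KBI}
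\begin{equation}
p_j=\lambda_j+\frac{2\pi}{L}\sum_l\vartheta(\lambda_j-\lambda_l),\qquad
\vartheta(\lambda)=\frac1\pi\arctan\frac\lambda c,\qquad
\varphi(\lambda)\equiv\vartheta'(\lambda)=\frac{c/\pi}{\lambda^2+c^2}.
\label{bethe}
\end{equation}
In the thermodynamic limit a state is described by an occupation $f(\lambda)$. The dressing of a function $g$ is defined by
\begin{equation}
g\dr(\lambda)=g(\lambda)+\int d\nu\,\varphi(\lambda-\nu)f(\nu)\,g\dr(\nu).
\label{dress}
\end{equation}
We write $h_i=(\lambda^i)\dr$, $h=h_0$ and $y_i=h_i/h$. The density of rapidities is $\rho=fh/2\pi$. The resolvent $R(\cdot,\nu)=[\varphi(\cdot-\nu)]\dr$ is symmetric and positive. For fixed functions $g$ and $\tilde g$, varying Eq.~(\ref{dress}) gives
\begin{equation}
\delta g\dr(\lambda)=\int d\nu\,R(\lambda,\nu)\,\delta f(\nu)\,g\dr(\nu),\qquad
\delta\!\int d\lambda\,f\,\tilde g\,g\dr=\int d\lambda\,\delta f\,\tilde g\dr g\dr .
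\label{var}
\end{equation}
We also need the moments $\{i,j\}=\int d\lambda\,f\lambda^ih_j/2\pi$, which are symmetric in $i$ and $j$.

In the ground state of a liquid moving with velocity $U$, the occupation is 1 on an interval $[\lambda_-,\lambda_+]$ and 0 elsewhere. We label the two ends by $b=\pm1$ and put $\partial_b=\partial/\partial\lambda_b$. Equation (\ref{var}) and an integration by parts in Eq.~(\ref{dress}) give
\begin{equation}
\partial_b\,g\dr(\lambda)=bR(\lambda,\lambda_b)\,g\dr(\lambda_b),\qquad
\partial_\lambda g\dr(\lambda)=(g')\dr(\lambda)-\sum_b bR(\lambda,\lambda_b)\,g\dr(\lambda_b).
\label{der}
\end{equation}

Let us fill one more quantum number, whose rapidity is $\lambda$. By Eq.~(\ref{bethe}) the other rapidities shift by $\delta\lambda(\nu)$, where $L\rho\,\delta\lambda=[\vartheta(\lambda-\cdot)]\dr$. The sum $\sum_jg(\lambda_j)$ therefore changes by
\begin{equation}
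g\Dr(\lambda)=g(\lambda)+\int_{\lambda_-}^{\lambda_+}d\nu\,\vartheta(\lambda-\nu)\,(g')\dr(\nu),\qquad \partial_\lambda g\Dr=(g')\dr .
\label{Dr}
\end{equation}
In particular, the quantum number itself is $p(\lambda)=\lambda\Dr$, the added energy is $E(\lambda)=(\lambda^2)\Dr$, and the velocity is $dE/dp=2y_1(\lambda)$. With $p_\pm=p(\lambda_\pm)$ we have
\begin{equation}
n=\{0,0\}=\frac{p_+-p_-}{2\pi},\qquad U=\frac{2\{0,1\}}{n}=p_++p_-=\lambda_++\lambda_- .
\end{equation}
The velocities at the two ends are $v_\pm=2y_1(\lambda_\pm)=U\pm v$, where $v$ is the speed of sound. Equation (\ref{var}) gives
\begin{equation}
\partial_bn=\frac{b\,h^2(\lambda_b)}{2\pi},\qquad
\partial_b\{i,j\}=y_i(\lambda_b)\,y_j(\lambda_b)\,\partial_bn,\qquad
\partial_b(nU)=v_b\,\partial_bn .
\label{dn}
\end{equation}

For the liquid at rest we put $\lambda_\pm=\pm q$. The Luttinger parameter is then $K=h^2(q)=2\pi n/v$, and $\mu=y_2(q)$. A hole is created by moving the quantum number $p(\lambda)$, $|\lambda|<q$, to $p_+$. Its momentum, energy and velocity are
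\begin{equation}
Q=p_+-p(\lambda),\qquad \epsilon(\lambda)=\mu h(\lambda)-h_2(\lambda),\qquad V(\lambda)=2y_1(\lambda).
\label{hole}
\end{equation}
The expression for $\epsilon$ holds because it vanishes at $\pm q$ and has derivative $-2h_1$, by Eq.~(\ref{der}). Our result will involve three further quantities,
\begin{equation}
r_\pm(\lambda)=R(\lambda,\pm q)\frac{h(q)}{h(\lambda)}=\frac12(\partial_q\mp\partial_\lambda)\ln h(\lambda),\qquad
r=R(q,-q)=\frac14\frac{d\ln K}{dq}.
\label{r}
\end{equation}
The second forms follow from Eq.~(\ref{der}). They show that all three are fixed by the ground-state rapidity density.

\subsection{An inequality}
\label{sec:ineq}

Let $g$ be continuous and strictly increasing on $[-q,q]$. We show that
\begin{equation}
\frac{g\dr(\lambda)}{h(\lambda)}>\frac{g\dr(-q)}{h(q)}\qquad\mbox{for }-q<\lambda\le q .
\label{ineq}
\end{equation}
The argument is the method of moving planes in its integral form \cite{CLO}.

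The function $G=g\dr-h\,g\dr(-q)/h(q)$ is the dressing of $g$ minus a constant, and $G(-q)=0$. Choose $\lambda_*\in(-q,0]$. For $-q\le\lambda\le\lambda_*$ put $\bar\lambda=2\lambda_*-\lambda$ and $G_*(\lambda)=G(\bar\lambda)-G(\lambda)$. Splitting the integral in Eq.~(\ref{dress}) at $\lambda_*$ and at $2\lambda_*+q$, we find
\begin{align}
G_*(\lambda)=g(\bar\lambda)-g(\lambda)
&+\int_{-q}^{\lambda_*}d\nu\,[\varphi(\lambda-\nu)-\varphi(\bar\lambda-\nu)]\,G_*(\nu)\nonumber\\
&+\int_{2\lambda_*+q}^{q}d\nu\,[\varphi(\bar\lambda-\nu)-\varphi(\lambda-\nu)]\,G(\nu).
\end{align}
Both brackets are non-negative, because $\varphi$ decreases with the modulus of its argument. The first integral operator has norm less than 1 on bounded functions. Iteration therefore gives
\begin{equation}
G_*(\lambda)\ge g(\bar\lambda)-g(\lambda),\qquad\mbox{provided } G\ge0\mbox{ on }(2\lambda_*+q,\,q).
\label{mp}
\end{equation}
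For $\lambda_*=0$ the proviso is empty, so that $G(q)=G_*(-q)>0$. Now let $\nu_0<q$ be the largest zero of $G$ in $[-q,q]$, and suppose that $\nu_0>-q$. The proviso then holds for $\lambda_*=(\nu_0-q)/2$, and Eq.~(\ref{mp}) gives $G(\nu_0)=G_*(-q)>0$, a contradiction. This proves Eq.~(\ref{ineq}).

We apply Eq.~(\ref{ineq}) to $g=2\lambda$ and to $g=\varphi(\lambda-q)$, and use the reflection $\lambda\to-\lambda$. This gives
\begin{equation}
|V(\lambda)|<v,\qquad r_\pm(\lambda)>r>0\qquad\mbox{for }|\lambda|<q .
\label{pos}
\end{equation}
Equation (\ref{mp}) with $\lambda_*=0$ also gives $h_1(\lambda)\ge\lambda$ for $0\le\lambda\le q$. Hence $\epsilon$ is positive inside the interval and has a single, non-degenerate maximum at $\lambda=0$.

\section{Three-body collisions}

\subsection{Backscattering of phonons by a hole}

Since $|V|<v$, a hole cannot emit or absorb a single phonon. The leading process is the absorption of one phonon together with the emission of another in the opposite direction \cite{CNF}. We use the following result of Ref.~\cite{MA2}, Eqs.~(23), (26) and (27) there, for a Galilean invariant liquid.

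Write the hole energy as $\epsilon(\theta,n)$ with $\theta=Q/n$, so that $V=\partial_\theta\epsilon/n$. Put $D=v^2-V^2$ and
\begin{equation}
\Upsilon=\partial_n\epsilon\,\partial_nD-D\,\partial_n^2\epsilon+\frac{\partial_\theta V}{n}(\partial_n\epsilon)^2 .
\label{Ups}
\end{equation}
At low temperature the rate of small momentum transfers $\delta Q$, per unit interval of $\delta Q$, is
\begin{equation}
W(\delta Q)=\frac{n^2\Upsilon^2\,\delta Q^2}{16\pi v^5D}\,N(k_1)[N(k_2)+1],\qquad
k_{1,2}=\pm\frac{\delta Q}2+\frac{V|\delta Q|}{2v},
\label{W}
\end{equation}
where $N(k)=(e^{v|k|/T}-1)^{-1}$. In these formulas $\epsilon$ and $v$ belong to the perturbed liquid. Our task is to find the term of order $u$ in $\Upsilon$.

We first rewrite $\Upsilon$ in a form that survives a change of variables. Let $E_j$, $j=0,\pm1$, be the energy needed to fill the quantum number $p_j$ when the interval $[p_-,p_+]$ is occupied. Here $p_0$ is the quantum number of the hole. Consider the auxiliary equations
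\begin{equation}
\partial_tp_j+\partial_zE_j=0 .
\label{sys}
\end{equation}
Galilean invariance gives $E_\pm=\mu(n)+U^2/4\pm\pi nU$ and $E_+-E_0=\epsilon(\theta,n)+n\theta U$, where $\theta=(p_+-p_0)/n$. With $v^2=2n\,d\mu/dn$, and a dot for $\partial_t+U\partial_z$, Eqs.~(\ref{sys}) become
\begin{equation}
\dot n+n\,\partial_zU=0,\qquad \dot U+\frac{v^2}{n}\,\partial_zn=0,\qquad
\dot\theta+V\partial_z\theta+\frac{\partial_n\epsilon}{n}\,\partial_zn=0 .
\end{equation}
The left eigenvector of this system for the velocity $U+V$ is the one-form
\begin{equation}
\ell=d\theta-\beta\left(dU+\frac Vn\,dn\right),\qquad \beta=\frac{\partial_n\epsilon}{D}.
\end{equation}
Its exterior derivative satisfies
\begin{equation}
\ell\wedge d\ell=\left(\beta^2\frac{\partial_\theta V}{n}-\partial_n\beta\right)d\theta\wedge dn\wedge dU
=\frac{\Upsilon}{D^2}\;d\theta\wedge dn\wedge dU .
\label{frob}
\end{equation}
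Equation (\ref{frob}) is an algebraic identity and involves no hydrodynamic assumption. By the Frobenius theorem, $\Upsilon$ vanishes identically precisely when some function of $(\theta,n,U)$, a rapidity, is conserved along the path of the hole in every smooth flow. For classical wave packets and solitons this property is known as asymptotic integrability \cite{Kam}.

\subsection{Perturbative approach}

To first order in $u$ the energy density of a Bethe state is $\{0,2\}+u\,{\cal O}$, with ${\cal O}=\langle\hat\psi^{\dag3}\hat\psi^3\rangle$. For an arbitrary occupation $f$ one has \cite{KCI,Poz}
\begin{equation}
{\cal O}=\frac{3\{2,2\}-4\{1,3\}+\{0,4\}}{c^2}+\{0,2\}-\{1,1\}+\frac2c\left(\{0,1\}^2-\{0,0\}\{1,1\}\right).
\label{O}
\end{equation}
We define functions ${\cal X}$ and $w$ by
\begin{equation}
\delta{\cal O}=\int\frac{d\lambda}{2\pi}\,\delta f\,h^2{\cal X},\qquad w\dr=h\,{\cal X}.
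\label{X}
\end{equation}
By Eq.~(\ref{var}), a term $\{i,j\}$ in ${\cal O}$ contributes $y_iy_j$ to ${\cal X}$, and $\delta{\cal O}=\int d\lambda\,w\,\delta\rho$. The perturbed energy for filling a quantum number is therefore $E=(\lambda^2+uw)\Dr$. Note that $w$ depends on $\lambda_\pm$ as well as on $\lambda$.

We now rewrite Eqs.~(\ref{sys}) in terms of the unperturbed rapidities $\lambda_0\equiv\lambda$ and $\lambda_\pm$. Let $\Phi_b(\lambda)=\vartheta(\lambda-\lambda_b)+\int_{\lambda_-}^{\lambda_+}d\nu\,\vartheta(\lambda-\nu)R(\nu,\lambda_b)$. For a fixed function $g$,
\begin{equation}
\partial_b\,g\Dr(\lambda)=b\,\Phi_b(\lambda)\,(g')\dr(\lambda_b),\qquad
g\Dr(\lambda)=g\dr(\lambda)+\sum_bb\,\Phi_b(\lambda)\,g\dr(\lambda_b).
\end{equation}
The first identity follows from Eq.~(\ref{Dr}) and the first of Eqs.~(\ref{der}). To get the other, insert the second of Eqs.~(\ref{der}) into Eq.~(\ref{Dr}) and integrate by parts. With the matrix $J_{jl}=\delta_{jl}+l\,\Phi_l(\lambda_j)$, whose second term is absent for $l=0$, we obtain
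\begin{align}
dp_j&=\sum_lJ_{jl}\,h(\lambda_l)\,d\lambda_l,\nonumber\\
dE_j&=\sum_lJ_{jl}\Big[(2\lambda+uw')\dr(\lambda_l)\,d\lambda_l+u\sum_b(\partial_bw)\dr(\lambda_l)\,d\lambda_b\Big].
\end{align}
The matrix $J$ is invertible, because Eq.~(\ref{dn}) gives the non-zero Jacobian
\begin{equation}
d\theta\wedge dn\wedge dU=-\frac{h(\lambda)K}{\pi n}\;d\lambda\wedge d\lambda_+\wedge d\lambda_- .
\label{jac}
\end{equation}
It thus drops out of Eqs.~(\ref{sys}). With $v_j=2y_1(\lambda_j)$ these read
\begin{equation}
\partial_t\lambda_j+[v_j+O(u)]\,\partial_z\lambda_j+u\sum_b\frac{(\partial_bw)\dr(\lambda_j)}{h(\lambda_j)}\,\partial_z\lambda_b=0 .
\label{ghd}
\end{equation}
For $u=0$ this is the diagonal form known from generalized hydrodynamics \cite{DDKY}. The last term has the form of a force term in that theory \cite{DY}.

The left eigenvector of Eqs.~(\ref{ghd}) that belongs to the hole is, to first order,
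\begin{equation}
\tilde\ell=d\lambda+u\sum_bA_b\,d\lambda_b,\qquad A_b=\frac{(\partial_bw)\dr(\lambda)}{h(\lambda)\,Z_b},\qquad Z_b=v_0-v_b .
\end{equation}
Comparing the coefficients of $d\lambda$ gives $\ell=-(h/n)\tilde\ell$. Hence $\ell\wedge d\ell=(h/n)^2\,\tilde\ell\wedge d\tilde\ell$, and Eqs.~(\ref{frob}) and (\ref{jac}) yield
\begin{equation}
\Upsilon=-u\,\frac{v\,hD^2}{2n^2}\,\Omega,\qquad \Omega=\partial_+A_--\partial_-A_+ .
\label{UO}
\end{equation}
The function $w$ itself is not needed. Differentiating $w\dr=h{\cal X}$ with the help of Eq.~(\ref{der}), we get
\begin{equation}
Z_bA_b=\partial_b{\cal X}(\lambda)+\Gamma_b\,[{\cal X}(\lambda)-{\cal X}(\lambda_b)],\qquad
\Gamma_b=\partial_b\ln h(\lambda)=bR(\lambda,\lambda_b)\frac{h(\lambda_b)}{h(\lambda)} .
\label{A}
\end{equation}

\subsection{Evaluation of the amplitude}

Since $\Omega$ is linear in ${\cal O}$, we treat the terms of Eq.~(\ref{O}) one at a time. For a term $\{i,j\}$ put $X_b=y_i(\lambda)-y_i(\lambda_b)$ and $Y_b=y_j(\lambda)-y_j(\lambda_b)$. Equation (\ref{der}) gives $\partial_by_i(\lambda)=-\Gamma_bX_b$, so that Eq.~(\ref{A}) becomes
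\begin{equation}
A_b=-\Gamma_b\,\frac{X_bY_b}{Z_b}.
\label{Aij}
\end{equation}
Let $a=-b$ and $\Gamma_{ba}=\partial_a\ln h(\lambda_b)=aR(\lambda_+,\lambda_-)h(\lambda_a)/h(\lambda_b)$. Applying Eq.~(\ref{der}) to $h_i$ and to $R$, we find
\begin{equation}
\partial_aX_b=-(\Gamma_a-\Gamma_{ba})X_a-\Gamma_{ba}X_b,\qquad
\partial_a\Gamma_b=\Gamma_a\Gamma_{ab}+\Gamma_b\Gamma_{ba}-\Gamma_a\Gamma_b .
\label{tsarev}
\end{equation}
The first relation holds equally for $Y$ and $Z$. Relations of this type are familiar from Tsarev's theory of diagonal hydrodynamic systems \cite{Tsarev}. With $\hat X_b=X_b/Z_b$, $\hat Y_b=Y_b/Z_b$ and $P_a=\Gamma_b(\Gamma_a-\Gamma_{ba})Z_a$, they give
\begin{equation}
\partial_aA_b=P_b\,\hat X_b\hat Y_b+P_a\big(\hat X_a\hat Y_b+\hat X_b\hat Y_a-\hat X_b\hat Y_b\big).
\end{equation}
The difference of the two derivatives factorizes,
\begin{equation}
\Omega_{\{i,j\}}=(P_--P_+)\,(\hat X_+-\hat X_-)\,(\hat Y_+-\hat Y_-).
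\label{fact}
\end{equation}
For $i=0$ we have $\hat X_\pm=0$, and for $i=1$ we have $\hat X_\pm=1/2$. Among the linear terms of Eq.~(\ref{O}), only $\{2,2\}$ therefore contributes.

The bilinear term $\{0,1\}^2-\{0,0\}\{1,1\}$ has ${\cal X}=2\{0,1\}y_1-\{1,1\}-ny_1^2$. Equation (\ref{Aij}) accounts for the variation of $y_1$, and Eq.~(\ref{dn}) for that of the three coefficients. Together they give $Z_bA_b=(n\Gamma_b-\partial_bn)Z_b^2/4$. Using $\partial_bv_0=-\Gamma_bZ_b$, we obtain
\begin{equation}
4A_b=-n\,\partial_bv_0-v_0\,\partial_bn+\partial_b(nU)=\partial_b\,[n(U-v_0)] .
\end{equation}
This is a gradient and does not contribute to $\Omega$.

It remains to evaluate Eq.~(\ref{fact}) for $i=j=2$ in the liquid at rest. There $\Gamma_b=br_b$, $\Gamma_{ba}=ar$ and $Z_\pm=V\mp v$. By Eq.~(\ref{hole}), $X_\pm=-\epsilon/h$. Thus
\begin{equation}
\hat X_+-\hat X_-=\frac{2v\epsilon}{hD},\qquad P_+=(v-V)\,r_-(r_+-r),\qquad P_-=-(v+V)\,r_+(r_--r).
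\end{equation}
Multiplying by the coefficient $3/c^2$ and inserting into Eq.~(\ref{UO}), we arrive at
\begin{equation}
\boxed{\;\Upsilon(\lambda)=\frac{6u\,v^3}{n^2c^2}\,\frac{\epsilon^2(\lambda)}{h(\lambda)}\,S(\lambda),\qquad
S=(v+V)\,r_+(r_--r)+(v-V)\,r_-(r_+-r).\;}
\label{main}
\end{equation}
This holds to first order in $u$, for every $\gamma>0$ and every hole. By Eq.~(\ref{pos}) both terms of $S$ are strictly positive. There is thus no coupling and no hole momentum $0<Q<2\pi n$ at which the three-body interaction fails to scatter the hole in first order.

\section{Calculations of the collision rates}

The friction force on a hole is $F=\int d(\delta Q)\,\delta Q\,W$. When opposite values of $\delta Q$ are combined, the Bose factors in Eq.~(\ref{W}) reduce to the difference $N(k_1)-N(k_2)$. With $\int_0^\infty dx\,x^3/(e^x-1)=\pi^4/15$ we find, for fixed $\lambda$ and $T\to0$,
\begin{equation}
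F=-\frac{96\pi^3}{5}\,\frac{u^2v^2\,\epsilon^4S^2}{n^2c^4h^2}\,\frac{V(v^2+V^2)}{(v^2-V^2)^5}\;T^4 .
\label{F}
\end{equation}
At the maximum of the hole energy the momentum diffusion constant is
\begin{equation}
B=\int d(\delta Q)\,\delta Q^2\,W=\frac{16\pi^3n^2}{15v^{12}}\,\Upsilon^2(0)\,T^5 .
\label{B}
\end{equation}
For small $V$ these satisfy the Einstein relation $F=-BV/2T$. We now test Eq.~(\ref{main}) in three limits where the amplitude can be obtained in another way.

(1) For $\gamma\ll1$ the rapidity density is a semicircle \cite{LL}: $h=\sqrt{q^2-\lambda^2}/c$ with $q=v=2\sqrt{cn}$. Then $V=\lambda$, $\epsilon=(q^2-\lambda^2)^{3/2}/3c$ and $K=\pi q/2c$. Equation (\ref{r}) gives $r_\pm=1/[2(q\mp\lambda)]$ and $r=1/4q$, so that $S=1/4q$ and
\begin{equation}
\Upsilon=\frac{32}{3}\,u\,nv\left(1-V^2/v^2\right)^{5/2}.
\end{equation}
At $V=0$, the quantity $-\Upsilon/v^2$ equals the vertex $-8\alpha n/9mv$, with $\alpha=6u$, that Gangardt and Kamenev \cite{GK} derived from the Gross-Pitaevskii dark soliton.

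(2) For $\gamma\gg1$ put $\eta=1+2/\gamma$. Up to relative corrections $O(\gamma^{-2})$, Eq.~(\ref{dress}) gives $h=\eta$, $q=\pi n/\eta$, $V=2\lambda/\eta$, $\epsilon=q^2-\lambda^2$ and $r_\pm=\eta/\pi c$. The small difference $r_+-r$ equals $G(\lambda)h(q)/h(\lambda)$, where $G$ is the function of Sec.~\ref{sec:ineq} for $g=\varphi(\lambda-q)$. Subtracting the equation for $G(-q)=0$ from that for $G(\lambda)$ gives $G=\varphi(\lambda-q)-\varphi(2q)$, to the same accuracy. Hence $r_\pm-r=(q\pm\lambda)(3q\mp\lambda)/\pi c^3$, and
\begin{equation}
\Upsilon=\frac{576\pi^8\,u\,n^2}{\gamma^6\,\eta^{14}}\left(1-V^2/v^2\right)^3\left[1+O(\gamma^{-2})\right].
\end{equation}
To leading order, $\Upsilon/D=36u\prod_{i<j}(k_i-k_j)^2/c^6$ with $(k_1,k_2,k_3)=(\lambda,q,-q)$. This is the forward matrix element of the perturbation for three slow atoms, and it contains the $(k/c)^6$ law of Ref.~\cite{MS}.

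(3) The derivation of Eq.~(\ref{main}) also applies for $|\lambda|>q$, where it describes a particle. This gives a test at arbitrary $\gamma$. For $\lambda\to\infty$ we have $h\to1$, $V\simeq2\lambda$, $\epsilon\simeq-\lambda^2$ and $r_\pm\simeq(cK/\pi)(\lambda^{-2}\pm v\lambda^{-3})$. Then $S\simeq-12cnr/\lambda^2$, and
\begin{equation}
\frac{\Upsilon}{D}\to\frac{18u\,v^3r}{nc}=9u\,\partial_n^2\langle\hat\psi^{\dag2}\hat\psi^2\rangle .
\end{equation}
The last step uses the Hellmann-Feynman relation $\partial_n^2\langle\hat\psi^{\dag2}\hat\psi^2\rangle=\partial_c(v^2/2n)$, the scaling $c\,\partial_cK=-n\,\partial_nK$, and $d\ln K/d\ln n=2vr$. The right-hand side is the two-phonon vertex of the potential $9u\,\hat\psi^{\dag2}\hat\psi^2$ through which a fast atom couples to the gas \cite{TPG}.

\section{Calculation of the thermalization rate}

After the first step of the relaxation, the phonons drift with some velocity relative to the liquid. The drift decreases when a hole diffuses in momentum from $Q=0$ to $Q=2\pi n$ and so transfers the momentum $2\pi n$ from the phonons to the liquid. The bottleneck is the maximum $\Delta=\epsilon(0)$ at $Q=\pi n$, where the hole has the mass $M=|d^2\epsilon/dQ^2|^{-1}$. The Fokker-Planck equation for this passage gives an exponential decay of the drift with the rate (Ref.~\cite{MA1}, Eq.~(8))
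\begin{equation}
\frac1\tau=\frac{3n^2v^3B}{T^3\sqrt{2\pi MT}}\;e^{-\Delta/T}.
\label{MAtau}
\end{equation}

At $\lambda=0$ all the ingredients of Eq.~(\ref{main}) have a direct physical meaning. Since $\epsilon=(\mu-\lambda^2)\dr$ vanishes at $\pm q$, Eq.~(\ref{der}) shows that $h(0)=d\Delta/d\mu\equiv N_d$. This is the number of atoms expelled by the hole. The same equation gives $h_1'(0)=h(0)[1-vr_\pm(0)]$, while $1/M=2h_1'(0)/h^2(0)$. Therefore
\begin{equation}
\sigma\equiv v\,r_\pm(0)=1-\frac{mN_d}{M},\qquad
\chi\equiv v\,r=\frac12\frac{d\ln K}{d\ln n},
\end{equation}
and Eq.~(\ref{pos}) states that $\sigma>\chi>0$. The amplitude becomes
\begin{equation}
\Upsilon(0)=\frac{12u\,v^2\Delta^2}{n^2c^2N_d}\;\sigma(\sigma-\chi).
\end{equation}

We insert this into Eqs.~(\ref{B}) and (\ref{MAtau}) and restore the units. With $u^2\hbar n^2/2m=\xi^2\zeta^2\omega_r/2$ and the degeneracy temperature $k_BT_d=\hbar^2n^2/2m$, the thermalization rate is
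\begin{equation}
\frac1\tau=C(\gamma)\;\xi^2\zeta^2\omega_r\left(\frac{T}{T_d}\right)^{3/2}e^{-\Delta/k_BT},
\label{tau}
\end{equation}
where
\begin{equation}
C(\gamma)=\frac{36}{5\pi^{5/2}}\,\frac{K^5}{\gamma^4N_d^2}\sqrt{\frac mM}\left(\frac{\Delta}{k_BT_d}\right)^4\sigma^2(\sigma-\chi)^2 .
\label{C}
\end{equation}
Every quantity in Eq.~(\ref{C}) is a function of $\gamma$ alone, determined by the linear equation (\ref{dress}) for the Lieb-Liniger ground state. The constant $C(\gamma)$ is strictly positive for all $\gamma$.

Equation (\ref{tau}) is the leading term for $T\to0$ at fixed couplings, and its prefactor is given to leading order in $u$. In the exponent, $\Delta$ is the hole energy of the perturbed gas. Its first-order shift $u[w\Dr(q)-w\Dr(0)]$ follows from Eq.~(\ref{X}) and can be dropped when it is small compared with $k_BT$.

The time $\tau$ also fixes the kinetic thermal conductivity $\kappa=\pi k_B^2Tv\tau/3\hbar$ of the degenerate gas \cite{MR}. Equations (\ref{tau}) and (\ref{C}) thus determine this coefficient for all $\gamma$.

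\section{Thermalization and atomic correlations}

We can now compare the rate with the proposal of Ref.~\cite{MS}. In the strongly correlated regime, up to relative corrections $O(\gamma^{-2})$,
\begin{equation}
K=\eta^2,\quad N_d=\eta,\quad \frac Mm=\eta^2,\quad \frac{\Delta}{k_BT_d}=\frac{\pi^2}{\eta^2},\quad
\sigma=\frac{2}{\gamma\eta},\quad \sigma-\chi=\frac{6\pi^2}{\gamma^3\eta^4}.
\end{equation}
Equation (\ref{C}) then gives
\begin{equation}
C(\gamma)=\frac{5184\,\pi^{19/2}}{5\,\gamma^{12}}\left[1-\frac{22}{\gamma}+O(\gamma^{-2})\right],\qquad\gamma\gg1 .
\end{equation}
This confirms the exponent 12 for the many-body system at finite density and supplies its coefficient. The ground-state correlation function is $g_3=(16\pi^6/15\gamma^6)[1-16/\gamma+O(\gamma^{-2})]$ \cite{CSZ,KMT}, so that
\begin{equation}
\frac{C(\gamma)}{g_3^2}=\frac{3645}{4\pi^{5/2}}\left[1+\frac{10}{\gamma}+O(\gamma^{-2})\right].
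\end{equation}
The proportionality to $g_3^2$ thus holds at leading order in $1/\gamma$ and fails at the next order.

In the weakly interacting regime,
\begin{equation}
K=\frac{\pi}{\sqrt\gamma},\quad N_d=\frac{2}{\sqrt\gamma},\quad \frac Mm=2N_d,\quad
\frac{\Delta}{k_BT_d}=\frac83\sqrt\gamma,\quad \sigma=\frac12,\quad \chi=\frac14,
\end{equation}
and we obtain
\begin{equation}
C(\gamma)\simeq\frac{32\pi^{5/2}}{45}\,\gamma^{-13/4},\qquad\gamma\ll1 .
\end{equation}
Here $g_3\to1$, and the variation of the prefactor is unrelated to local correlations.

The activation factor is more important still. If the rate is written as $\varrho\,g_3^2$, then $\varrho$ must contain $e^{-\Delta/k_BT}$. The ratio $\Delta/\mu$ tends to 1 for $\gamma\gg1$, but it equals $4/(3\sqrt\gamma)$ for $\gamma\ll1$. Compare a weakly and a strongly interacting gas at the same small value of $k_BT/\mu$. If this value is small enough, the weakly interacting gas takes exponentially longer to thermalize completely, although its $g_3$ is much larger.

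\section{Conclusion}

We have obtained the amplitude for backscattering of phonons by a hole in a quasi-1D Bose gas, exactly in the two-body coupling and to first order in the three-body coupling. The calculation closes because only one of the terms in the exact expression for $g_3$, the moment $\{2,2\}$, destroys the conservation of the hole rapidity. The amplitude is non-zero for every $\gamma$ and every hole. It gives the friction force (\ref{F}), which extends the theory of dark-soliton damping to the Tonks-Girardeau regime, and the rate of complete thermalization (\ref{tau}). The $\gamma^{-12}$ law of Ref.~\cite{MS} is the large-$\gamma$ limit of the prefactor of this rate.

The rates rest on the effective Hamiltonian (\ref{H}) and on the low-temperature kinetic theory of Refs.~\cite{MA1,MA2}. They apply to a homogeneous gas with $k_BT\ll\mu$ close to equilibrium. We have not treated the faster first step of the relaxation, nor the effect of a longitudinal trap. The friction force could be measured by following a single hole in a ring or a long box, for which Eq.~(\ref{F}) predicts the dependence on $\gamma$, velocity and temperature without free parameters.

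\begin{thebibliography}{99}
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963); E. H. Lieb, Phys. Rev. {\bf 130}, 1616 (1963).
\bibitem{cradle} T. Kinoshita, T. Wenger, and D. S. Weiss, Nature {\bf 440}, 900 (2006).
\bibitem{Mur} A. Muryshev {\em et al.}, Phys. Rev. Lett. {\bf 89}, 110401 (2002).
\bibitem{MSS} I. E. Mazets, T. Schumm, and J. Schmiedmayer, Phys. Rev. Lett. {\bf 100}, 210403 (2008).
\bibitem{MS} I. E. Mazets and J. Schmiedmayer, New J. Phys. {\bf 12}, 055023 (2010); arXiv:0912.4493.
\bibitem{TPG} S. Tan, M. Pustilnik, and L. I. Glazman, Phys. Rev. Lett. {\bf 105}, 090404 (2010).
\bibitem{RM} Z. Ristivojevic and K. A. Matveev, Phys. Rev. B {\bf 89}, 180507(R) (2014); arXiv:1312.5322.
\bibitem{ABG} M. Arzamasovs, F. Bovo, and D. M. Gangardt, Phys. Rev. Lett. {\bf 112}, 170602 (2014); arXiv:1309.2647.
\bibitem{TN} T. Tanaka and Y. Nishida, Phys. Rev. E {\bf 106}, 064104 (2022); arXiv:2203.04936.
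\bibitem{GK} D. M. Gangardt and A. Kamenev, Phys. Rev. Lett. {\bf 104}, 190402 (2010); arXiv:0908.4513.
\bibitem{SGK} M. Schecter, D. M. Gangardt, and A. Kamenev, Ann. Phys. (N.Y.) {\bf 327}, 639 (2012).
\bibitem{MA1} K. A. Matveev and A. V. Andreev, Phys. Rev. B {\bf 85}, 041102(R) (2012); arXiv:1107.4116.
\bibitem{MA2} K. A. Matveev and A. V. Andreev, Phys. Rev. B {\bf 86}, 045136 (2012); arXiv:1204.5827.
\bibitem{CG} A. S. Campbell and D. M. Gangardt, SciPost Phys. {\bf 3}, 015 (2017); arXiv:1701.00810.
\bibitem{KCI} M. Kormos, Y.-Z. Chou, and A. Imambekov, Phys. Rev. Lett. {\bf 107}, 230405 (2011).
\bibitem{Poz} B. Pozsgay, J. Stat. Mech. (2011) P11017, Sec.~7.2; arXiv:1108.6224.
\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, {\em Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, 1993).
\bibitem{CLO} W. Chen, C. Li, and B. Ou, Commun. Pure Appl. Math. {\bf 59}, 330 (2006).
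\bibitem{CNF} A. H. Castro Neto and M. P. A. Fisher, Phys. Rev. B {\bf 53}, 9713 (1996).
\bibitem{Kam} A. M. Kamchatnov, arXiv:2407.04244; arXiv:2408.15662.
\bibitem{DDKY} B. Doyon, J. Dubail, R. Konik, and T. Yoshimura, Phys. Rev. Lett. {\bf 119}, 195301 (2017).
\bibitem{DY} B. Doyon and T. Yoshimura, SciPost Phys. {\bf 2}, 014 (2017).
\bibitem{Tsarev} S. P. Tsarev, Math. USSR Izv. {\bf 37}, 397 (1991).
\bibitem{MR} K. A. Matveev and Z. Ristivojevic, Phys. Rev. B {\bf 99}, 155428 (2019); arXiv:1901.08136.
\bibitem{CSZ} V. V. Cheianov, H. Smith, and M. B. Zvonarev, Phys. Rev. A {\bf 73}, 051604(R) (2006).
\bibitem{KMT} M. Kormos, G. Mussardo, and A. Trombettoni, Phys. Rev. Lett. {\bf 103}, 210404 (2009).
\end{thebibliography}

\end{document}
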